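\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\om}{\omega}
\newcommand{\mrt}{\mathrm{t}}
\newcommand{\hardy}{\mathbb{H}^2_d}
\newcommand{\ball}{[\mathbb{H}^\infty_d]_1}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{eg}{Example}

\title{A short route to non-commutative rational Clark measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jury, Martin and Shamovich identified the Clark measures of contractive non-commutative rational multipliers of the Fock space with the finitely-correlated functionals. They also described the minimal realizations of these multipliers, the isometric ones corresponding to finite row co-isometries. We give short, elementary proofs of both theorems. The first is a dimension count, which also computes the degree of the multiplier. The second follows once the realization is recognized as the product of a column contraction and a complex reflection. The proofs use no reproducing kernel spaces, no theory of column-extreme multipliers and no structure theory of row isometries.
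\end{abstract}

\section{Introduction}

Replacing the variable of the Hardy space $H^2$ by $d$ non-commuting (NC) variables produces the full Fock space, $\hardy$. Its contractive left multipliers play the part of the analytic self-maps of the disk, and its isometric left multipliers are called inner. Among the most tractable multipliers are the NC rational ones, whose coefficients are generated by a finite tuple of matrices called a realization.

In one variable, a contractive analytic function $b \not\equiv 1$ is encoded by its Clark measure, the positive measure on the circle that represents $(1+b)/(1-b)$ \cite{Clark}. A rational $b$ is inner exactly when this measure is singular, and the measure is then a finite sum of point masses. Clark measures were carried over to the Fock space in \cite{JM-AC,JM-CE}, where they become positive linear functionals. Jury, Martin and Shamovich \cite{JMS} then characterized the rational case. They proved that the Clark measures of contractive NC rational multipliers are the functionals which are finitely-correlated, in a sense going back to Bratteli and J\o rgensen \cite{BJ}. They also parametrized the minimal realizations of these multipliers by a finite row contraction $T$ and a cyclic vector $x$, the multiplier being inner precisely when $T$ is a row co-isometry.

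The proofs in \cite{JMS} draw on a good deal of theory. The first theorem is proved by passing to an NC reproducing kernel space of Cauchy transforms. The realization formula is obtained from the de Branges--Rovnyak model of \cite{BBF} through the Clark intertwining relation of \cite{JM-AC,JM-CE}. The criterion for innerness rests on two further theorems: a contractive rational multiplier is inner if and only if it is column-extreme \cite{JM-sub}, and a multiplier is column-extreme if and only if its Clark measure generates a Cuntz representation \cite{JM-CE}. The later paper \cite{MS} quotes and applies these results, and we know of no other proof of the complete characterization. Here we derive it by direct calculation with formal power series.

\subsection{Reader's Guide}

Section \ref{s:back} fixes notation and, for completeness, proves the two standard lemmas that we need. Theorem \ref{fincor} in Section \ref{s:clark} is \cite[Theorem 1]{JMS}, sharpened by a formula for the degree. Theorem \ref{minreal} in Section \ref{s:real} is \cite[Theorem 4]{JMS}. Corollary \ref{singular} in Section \ref{s:sing}, which relates innerness to singularity, is \cite[Corollary 1]{JMS}. (Numbering follows the arXiv version of January 2022.) We do not revisit the finer decomposition in \cite[Theorem 3]{JMS}, or the results on boundary values and Clark perturbations in \cite[Section 5]{JMS}.

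The tools are not new. Realizing the moment series of a functional on its GNS space is the starting point of \cite{JMS}. Our dimension count is the Hankel matrix argument of Kronecker, Kalman and Fliess \cite{Fliess,BR}. That the Cayley transform links Herglotz representations with unitary colligations is familiar from \cite{Agler,BKV,PPT}. Energy balance for NC linear systems, and its use with a stability hypothesis to produce inner multipliers, can be found in \cite{BBF,BtH,BB}. Our contribution is to show that these tools suffice. The main point is Proposition \ref{energy}, where the Cayley transform reduces to a single reflection and the required stability follows from cyclicity in a few lines.

\section{Background} \label{s:back}

\subsection{Multipliers of Fock space}

Let $\mathbb{F}^d$ be the set of words in the letters $1,\dots,d$. The word $\om = i_1 \cdots i_n$ has length $|\om| = n$ and reversal $\om^\mrt = i_n \cdots i_1$. For a $d$-tuple $T$ we write $T^\om = T_{i_1} \cdots T_{i_n}$ and $T^{*\om} = T_{i_1}^* \cdots T_{i_n}^* = (T^{\om^\mrt})^*$. Inner products are linear in the second argument, $x^*$ is the functional $\ip{x}{\cdot}$, and $\bigvee$ denotes closed linear span. A vector $x \in \cH$ is \emph{$T$-cyclic} if $\bigvee T^\om x = \cH$.

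We work with formal series $f = \sum f_\om z^\om$ in NC variables $z_1, \dots, z_d$. The coefficients may be scalars, vectors or operators, and they commute with the variables. We put $f(0) = f_\emptyset$ and $zA = \sum_j z_j A_j$, and $P_n f$ is the truncation of $f$ to words of length at most $n$. For scalar or vector coefficients, $\|f\|^2 = \sum \|f_\om\|^2$. The Fock space $\hardy$ consists of the scalar series of finite norm, and $L_j$ is left multiplication by $z_j$.

A scalar series $b$ is a \emph{contractive multiplier}, written $b \in \ball$, if $\|bf\| \leq \|f\|$ for all $f \in \hardy$. It is \emph{inner} if equality always holds. A contractive multiplier has $\|b\| \leq 1$, so $b(0) \neq 1$ unless $b \equiv 1$. The constant $1$ has no Clark measure, and we exclude it throughout, as is done implicitly in \cite{JMS}.

A tuple $T$ of operators on $\cH$ is a \emph{row contraction} if $TT^* := \sum_j T_j T_j^* \leq I$, a \emph{row co-isometry} if $TT^* = I$, and a \emph{row isometry} if $T_j^* T_k = \delta_{jk} I$. A row isometry with $TT^* = I$ is called \emph{Cuntz}. The \emph{minimal row isometric dilation} of a row contraction $T$ is the essentially unique row isometry $V$ on a space $\cK \supseteq \cH$ with $V_j^*|_\cH = T_j^*$ and $\bigvee V^\om \cH = \cK$ \cite{Pop-dil}.

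\subsection{NC rational functions}

A \emph{(Fornasini--Marchesini) realization} on $\cH$ is a quadruple $(A,B,C,D)$, also written as a block matrix or \emph{colligation}. It consists of operators $A_1, \dots, A_d$ on $\cH$, vectors $B_1, \dots, B_d \in \cH$, a functional $C$ and a scalar $D$. It realizes its \emph{transfer function}
$$ F = D + C(I - zA)^{-1} zB = D + \sum_{\om, j} (C A^\om B_j) \, z^{\om j}. $$
Let $\deg F \in \{0, 1, \dots, \infty\}$ be the least dimension of a realization of $F$. A finite-dimensional realization attaining it is \emph{minimal}. By the Kleene--Sch\"utzenberger theorem, the Taylor series of the NC rational functions regular at $0$ are exactly the series of finite degree \cite{BR}. As in \cite{MS}, one may take this as the definition of rationality. Clearly $\deg (1-F) = \deg F$. The following inversion formula is classical.

\begin{lemma} \label{inverse}
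If $(A,B,C,D)$ realizes $F$ and $D \neq 0$, then $(A - D^{-1}BC, \, D^{-1}B, \, -D^{-1}C, \, D^{-1})$ realizes $F^{-1}$. In particular, $\deg F^{-1} = \deg F$.
\end{lemma}

\begin{proof}
For scalar series $f$ and $y$, we have $y = Ff$ if and only if some $\cH$-valued series $\xi$ satisfies
$$ \xi = zA\xi + zBf, \qquad y = C\xi + Df. $$
The second equation says that $f = -D^{-1}C\xi + D^{-1}y$, and the first then reads $\xi = z(A - D^{-1}BC)\xi + zD^{-1}By$. These are the corresponding equations for the new quadruple, with $f$ and $y$ interchanged.
\end{proof}

\subsection{Clark measures}

An \emph{NC measure} is a positive linear functional $\mu$ on the norm-closed span of the operators $L^\om$ and their adjoints. The Gelfand--Naimark--Segal (GNS) construction provides a row isometry $\Pi = \Pi_\mu$ on a Hilbert space $\hardy(\mu)$, and a $\Pi$-cyclic vector $x = x_\mu$, such that $\mu(L^\om) = \ip{x}{\Pi^\om x}$. Conversely, this formula defines an NC measure for any row isometry and any vector \cite{Pop-disc}. Set
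$$ H_\mu := \|x\|^2 + 2 \sum_{\om \neq \emptyset} \ip{x}{\Pi^{*\om} x} \, z^\om, \qquad H_b := (1+b)(1-b)^{-1}. $$
One calls $\mu = \mu_b$ the \emph{Clark measure} of $b$ if $H_b = H_\mu + it$ for some $t \in \R$. The next lemma is the known correspondence \cite{JM-AC,JM-CE} behind this definition.

\begin{lemma} \label{herglotz}
A series $b$ with $b(0) \neq 1$ is a contractive multiplier if and only if it has a Clark measure.
\end{lemma}

\begin{proof}
Let $H = H_b$, and define a Hermitian form on polynomials by $[p,q] = \frac12 \left( \ip{p}{Hq} + \ip{Hp}{q} \right)$. The map $f \mapsto p := P_n (1-b) f$ is a bijection of the range of $P_n$, and $P_n Hp = P_n(1+b)f$. Hence
$$ [p,p] = \mathrm{Re} \, \ip{f - P_n bf}{f + P_n bf} = \|f\|^2 - \|P_n bf\|^2, $$
so $b$ is contractive if and only if the form is positive semi-definite. The form is determined by the relations
$$ [pz_j, qz_k] = \delta_{jk} [p,q], \qquad [1,1] = \mathrm{Re} \, H(0), \qquad [z^\om, 1] = \tfrac12 H_\om \quad (\om \neq \emptyset). $$
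If it is positive, the right multiplications by the $z_j$ induce a row isometry $V$ on the associated Hilbert space. The class $x$ of $1$ satisfies $\ip{x}{V^{*\om} x} = [z^\om, 1]$, so the NC measure defined by $V$ and $x$ is a Clark measure for $b$. Conversely, if $H = H_\mu + it$, then the relations force $[z^\alpha, z^\beta] = \ip{\Pi^{\alpha^\mrt} x}{\Pi^{\beta^\mrt} x}$, so the form is positive.
\end{proof}

In particular, every NC measure $\mu$ is the Clark measure of a contractive multiplier, namely $(H_\mu - 1)(H_\mu + 1)^{-1}$.

\section{NC rational Clark measures} \label{s:clark}

\begin{defn}
An NC measure $\mu$ is \emph{finitely-correlated} if $\cH_\mu := \bigvee_\om \Pi_\mu^{*\om} x_\mu$ has finite dimension. We write $T_\mu$ for the row contraction on $\cH_\mu$ given by $T_{\mu;j}^* = \Pi_{\mu;j}^*|_{\cH_\mu}$.
\end{defn}

\begin{thm} \label{fincor}
The Clark measures of the contractive NC rational multipliers are exactly the finitely-correlated NC measures. More precisely, every $b \in \ball$ with Clark measure $\mu$ satisfies
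$$ \deg b = \dim \bigvee_{\om \neq \emptyset} \Pi_\mu^{*\om} x_\mu. $$
\end{thm}

Given a row contraction $T$ on a Hilbert space $\cH$, a vector $x \in \cH$ and $t \in \R$, put
$$ \gamma := \frac{2}{1 + \|x\|^2 + it}, \qquad \cH_0 := \bigvee_{\om \neq \emptyset} T^{*\om} x, $$
and define a series $b = b_{T,x,t}$ by
\begin{equation} \label{defb}
(1-b)^{-1} = \gamma^{-1} + \sum_{\om \neq \emptyset} \ip{x}{T^{*\om} x} \, z^\om.
\end{equation}
Since $(1-b)^{-1} = \frac12 (1 + H_b)$, the equation $H_b = H_\mu + it$ says precisely that $b = b_{\Pi_\mu, x_\mu, t}$.

\begin{lemma} \label{degree}
If $x$ is $T$-cyclic, then $\deg b_{T,x,t} = \dim \cH_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{inverse} it suffices to find the degree of the series $G$ in (\ref{defb}). This series is realized by
\begin{equation} \label{realG}
\left( T^*|_{\cH_0}, \ T^* x, \ x^*|_{\cH_0}, \ \gamma^{-1} \right),
\end{equation}
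so $\deg G \leq \dim \cH_0$. If $(A,B,C,D)$ is any realization of $G$, on $\C^n$ say, then for all words $\alpha, \om$ and letters $j$,
$$ \ip{T^{\alpha^\mrt} x}{T^{*\om j} x} = G_{\alpha \om j} = C A^\alpha (A^\om B_j). $$
The vectors $T^{\alpha^\mrt} x$ have dense span, so each linear relation among the vectors $A^\om B_j \in \C^n$ also holds among the vectors $T^{*\om j} x$. Thus $\dim \cH_0 \leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fincor}]
Apply Lemma \ref{degree} to $\Pi_\mu$ and $x_\mu$ to get the degree formula. As $\cH_\mu = \C x_\mu + \cH_0$, the multiplier $b$ is rational if and only if $\cH_\mu$ is finite-dimensional.
\end{proof}

\section{Minimal realizations of rational multipliers} \label{s:real}

Lemma \ref{inverse} turns (\ref{realG}) into a realization of $1 - b_{T,x,t}$. Subtracting from $1$, we find that $b_{T,x,t}$ is the transfer function of
$$ U_{T,x,t} := \begin{pmatrix} T^* (I - \gamma x x^*)|_{\cH_0} & \gamma \, T^* x \\ \gamma \, x^*|_{\cH_0} & 1 - \gamma \end{pmatrix}, \qquad 1 - \gamma = b_{T,x,t}(0) = \frac{\|x\|^2 + it - 1}{\|x\|^2 + it + 1}. $$
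This is the colligation of \cite[Theorem 4]{JMS}.

\begin{thm} \label{minreal}
A series $\fb \not\equiv 1$ is a contractive NC rational multiplier if and only if it is the transfer function of some $U_{T,x,t}$, where $t \in \R$, $T$ is a row contraction on a finite-dimensional space $\cH$, and $x \in \cH$ is cyclic both for $T^*$ and for the minimal row isometric dilation of $T$. Every such colligation is minimal, and $\fb$ is inner if and only if $T$ is a row co-isometry.
\end{thm}

The key observation is that $U_{T,x,t}$ is the restriction to $\cH_0 \oplus \C$ of $(T^* \oplus 1) W$, where
$$ W := \begin{pmatrix} I - \gamma x x^* & \gamma x \\ \gamma x^* & 1 - \gamma \end{pmatrix} = I - \gamma u u^*, \qquad u := \begin{pmatrix} x \\ -1 \end{pmatrix}. $$
The operator $W$ fixes $u^\perp$ pointwise and multiplies $u$ by $1 - \gamma \|u\|^2 = (it - \|u\|^2)/(it + \|u\|^2)$, a number of modulus one. So $W$ is a complex reflection, and in particular it is unitary. The colligation can therefore lose norm only through the defect $\Delta := (I - TT^*)^{1/2}$.

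\begin{prop} \label{energy}
Every $b = b_{T,x,t}$ is a contractive multiplier. If $\cH$ is finite-dimensional and $x$ is $T$-cyclic, then
\begin{equation} \label{pyth}
\|f\|^2 = \|bf\|^2 + \|af\|^2 \quad \text{for all } f \in \hardy, \qquad \text{where } a := \Delta (I - zT^*)^{-1} x \, (1-b).
\end{equation}
\end{prop}

\begin{proof}
Fix $f \in \hardy$ and define formal series
$$ g := (1-b) f, \qquad \eta := (I - zT^*)^{-1} x g, \qquad \xi := \eta - xg = zT^* \eta. $$
Then $\Delta \eta = af$. Multiplying (\ref{defb}) on the right by $g$ gives $f = \gamma^{-1} g + x^* \xi$. That is, $g = -\gamma u^* \binom{\xi}{f}$, and so
$$ \begin{pmatrix} \eta \\ bf \end{pmatrix} = \begin{pmatrix} \xi \\ f \end{pmatrix} + ug = W \begin{pmatrix} \xi \\ f \end{pmatrix}. $$
Since $W$ is unitary and acts coefficientwise,
$$ \|P_n \eta\|^2 + \|P_n bf\|^2 = \|P_n \xi\|^2 + \|P_n f\|^2. $$
On the other hand, $\xi_\emptyset = 0$ and $\xi_{j\om} = T_j^* \eta_\om$, so $\|P_n \eta\|^2 = \|P_{n+1} \xi\|^2 + \|P_n af\|^2$. Together these give
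\begin{equation} \label{balance}
\|P_n f\|^2 = \|P_n bf\|^2 + \|P_n af\|^2 + \sum_{|\om| = n+1} \|\xi_\om\|^2.
\end{equation}
Hence $b$ is contractive, and $g \in \hardy$.

For (\ref{pyth}) it now suffices to show that $\|\xi\| < \infty$. Consider the linear subspace $Y := \{ y \in \cH : y^* \xi \in \hardy \}$. It contains $x$, because $x^* \xi = f - \gamma^{-1} g$. It is $T$-invariant, because
$$ \ip{T_j y}{\xi_\om} = \ip{y}{T_j^* (\eta_\om - x g_\om)} = \ip{y}{\xi_{j\om}} - \ip{y}{T_j^* x} \, g_\om, $$
and the right side is square-summable in $\om$ when $y \in Y$. As $x$ is cyclic and $\cH$ is finite-dimensional, $Y = \cH$. Summing over an orthonormal basis of $\cH$ gives $\|\xi\| < \infty$, so the last term of (\ref{balance}) tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minreal}]
Let $T, x, t$ be as in the statement, so that the transfer function is $\fb = b_{T,x,t}$. If $V$ is the minimal dilation of $T$, then $T^\om x = P_\cH V^\om x$, so $x$ is $T$-cyclic. By Lemma \ref{degree}, $\fb$ is rational and $U_{T,x,t}$ is minimal. By Proposition \ref{energy}, $\fb$ is contractive, and it is inner if and only if $a = 0$. Since $1 - \fb$ is an invertible series, $a = 0$ means that $\Delta T^{*\om} x = 0$ for all $\om$. As $x$ is $T^*$-cyclic, this is the same as $\Delta = 0$.

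Conversely, let $\fb$ be contractive and rational, with $H_\fb = H_\mu + it$. Take $T = T_\mu$ and $x = x_\mu$. The space $\cH_\mu$ is finite-dimensional by Theorem \ref{fincor}. Since $T^{*\om} x = \Pi_\mu^{*\om} x$, the vector $x$ is $T^*$-cyclic and $\fb = b_{T,x,t}$. Finally, $\Pi_\mu$ dilates $T$ and has the cyclic vector $x \in \cH_\mu$, so it is the minimal dilation.
\end{proof}

\begin{remark}
For $T = T_\mu$, the operator $\Delta^2$ is a compression of the projection $Q := I - \Pi_\mu \Pi_\mu^*$. The range of $Q$ is spanned by $Qx_\mu$, since $Q\Pi_{\mu;j} = 0$. So $\Delta$ has rank at most one, $a$ may be regarded as a scalar rational series, and (\ref{pyth}) says that the column $\binom{\fb}{a}$ is inner. The existence of such a column, proved in \cite{JM-sub}, underlies the argument of \cite{JMS}. Here it is a by-product.
\end{remark}

\begin{eg}
Take $\cH = \C$, $T = (w_1, \dots, w_d)$ with $\sum |w_j|^2 \leq 1$, $x = 1$ and $t = 0$. Then $\gamma = 1$, and $W$ interchanges the two coordinates of $\C^2$. We get $\fb = \sum \overline{w}_j z_j$ and $a = (1 - \sum |w_j|^2)^{1/2}$.
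\end{eg}

\section{Inner multipliers and singular measures} \label{s:sing}

Following \cite[Section 4]{JM-LD}, an NC measure $\mu$ is \emph{singular} if no non-zero Cauchy transform
$$ \mathscr{C}_\mu h := \sum_\om \ip{\Pi_\mu^\om x_\mu}{h} \, z^\om, \qquad h \in \hardy(\mu), $$
lies in $\hardy$. We also recall terminology from \cite{Kennedy,JMS}. Let $\mathfrak{S}(V)$ be the weakly closed unital algebra generated by a row isometry $V$. A Cuntz row isometry $V$ is of \emph{type $L$} if $L_j \mapsto V_j$ extends to a completely isometric, weak-$*$ homeomorphic isomorphism of $\mathfrak{S}(L)$ onto $\mathfrak{S}(V)$. It is of \emph{von Neumann type} if $\mathfrak{S}(V)$ is self-adjoint, and of \emph{dilation type} if it has no non-zero direct summand of either kind.

\begin{cor} \label{singular}
For an NC rational $\fb \in \ball$ with Clark measure $\mu$, the following are equivalent:
\begin{enumerate}
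\item[(i)] $\fb$ is inner;
\item[(ii)] $T_\mu$ is a row co-isometry;
\item[(iii)] $\Pi_\mu$ is Cuntz;
\item[(iv)] $\mu$ is singular.
\end{enumerate}
If $d \geq 2$, they are also equivalent to:
\begin{enumerate}
\item[(v)] $\Pi_\mu$ is of dilation type.
\end{enumerate}
\end{cor}

The restriction in (v) is necessary, since a unitary matrix generates a self-adjoint algebra. The next lemma replaces the appeal in \cite{JMS} to the structure theory of \cite{DKS,Kennedy}. The increasing subspaces in its proof are a standard device for finitely-correlated representations; compare \cite{BJ,DKS}. We write $\Pi = \Pi_\mu$ and $x = x_\mu$.

\begin{lemma} \label{decay}
Suppose that $\mu$ is finitely-correlated and $\Pi$ is Cuntz. If $\sum_{|\om| = n} |\ip{\Pi^\om x}{h}|^2 \to 0$, then $h = 0$.
\end{lemma}

\begin{proof}
Define seminorms by $s_n(y)^2 := \sum_{|\om| = n} |\ip{\Pi^\om y}{h}|^2$. Bessel's inequality gives $s_n(y) \leq \|h\| \|y\|$, and clearly $s_n(\Pi_j y) \leq s_{n+1}(y)$. So $\{ y : s_n(y) \to 0 \}$ is a closed $\Pi$-invariant subspace containing $x$, and hence it is all of $\hardy(\mu)$.

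Let $e_1, \dots, e_m$ be an orthonormal basis of $\cH_\mu$, and let $\cK_n$ be the span of the orthonormal vectors $\Pi^\om e_i$ with $|\om| = n$. These spaces increase, because $e_i = \sum_j \Pi_j (\Pi_j^* e_i)$ and $\Pi_j^* e_i \in \cH_\mu$. Their union contains every $\Pi^\om x$, so it is dense. Therefore $\|h\|^2 = \lim_n \|P_{\cK_n} h\|^2 = \lim_n \sum_i s_n(e_i)^2 = 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{singular}]
The equivalence of (i) and (ii) is Theorem \ref{minreal} applied to $T_\mu$ and $x$. The operator $I - T_\mu T_\mu^*$ is the compression to $\cH_\mu$ of the projection $Q = I - \Pi \Pi^*$, so (iii) implies (ii). Conversely, (ii) gives $Qx = 0$. Since also $Q\Pi_j = 0$ and $x$ is cyclic, $Q = 0$.

Lemma \ref{decay} shows that (iii) implies (iv). If (iii) fails, choose $0 \neq h \in \mathrm{Ran} \, Q$. Then $\mathscr{C}_\mu h$ is the constant $\ip{x}{h}$, which is non-zero by cyclicity, so (iv) fails.

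By definition, (v) implies (iii). Assume (iii) and $d \geq 2$. Let $E \neq 0$ be a projection reducing $\Pi$, and let $V$ be the corresponding summand. Then $h := Ex \neq 0$, since $x$ is cyclic. If $V$ were of von Neumann type, the non-zero, finite-dimensional, $V^*$-invariant space $E\cH_\mu$ would be $V$-invariant. This is impossible for two isometries with orthogonal ranges. If $V$ were of type $L$, weak-$*$ continuity would give $f_k, g_k \in \hardy$ with $\sum_k \|f_k\| \|g_k\| < \infty$ and
$$ \ip{h}{\Pi^\om x} = \ip{h}{V^\om h} = \sum_k \ip{f_k}{L^\om g_k}. $$
The inequalities of Minkowski and Bessel would then give
$$ \Big( \sum_{|\om| = n} |\ip{\Pi^\om x}{h}|^2 \Big)^{1/2} \leq \sum_k \|f_k - P_{n-1} f_k\| \, \|g_k\| \longrightarrow 0, $$
contradicting Lemma \ref{decay}. Thus (v) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agler} J. Agler. On the representation of certain holomorphic functions defined on a polydisc. \emph{Oper. Theory Adv. Appl.}, 48:47--66, 1990.

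\bibitem{BB} J. A. Ball and V. Bolotnikov. Hardy-space function theory, operator model theory, and dissipative linear systems: the multivariable, free-noncommutative, weighted Bergman-space setting. arXiv:1906.02814.

\bibitem{BBF} J. A. Ball, V. Bolotnikov and Q. Fang. Schur-class multipliers on the Fock space: de Branges--Rovnyak reproducing kernel spaces and transfer-function realizations. arXiv:math/0610635.

\bibitem{BtH} J. A. Ball and S. ter Horst. A $W^*$-correspondence approach to multi-dimensional linear dissipative systems. arXiv:0906.0988.

\bibitem{BKV} J. A. Ball and D. S. Kaliuzhnyi-Verbovetskyi. Schur--Agler and Herglotz--Agler classes of functions: positive-kernel decompositions and transfer-function realizations. arXiv:1310.2187.

\bibitem{BR} J. Berstel and C. Reutenauer. \emph{Noncommutative Rational Series with Applications}. Cambridge University Press, 2011.

\bibitem{BJ} O. Bratteli and P. E. T. J\o rgensen. Endomorphisms of $B(H)$, II. Finitely correlated states on $\mathcal{O}_n$. \emph{J. Funct. Anal.}, 145:323--373, 1997.

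\bibitem{Clark} D. N. Clark. One dimensional perturbations of restricted shifts. \emph{J. Anal. Math.}, 25:169--191, 1972.

\bibitem{DKS} K. R. Davidson, D. W. Kribs and M. E. Shpigel. Isometric dilations of non-commuting finite rank $n$-tuples. \emph{Canad. J. Math.}, 53:506--545, 2001.

\bibitem{Fliess} M. Fliess. Matrices de Hankel. \emph{J. Math. Pures Appl.}, 53:197--222, 1974.

\bibitem{JM-AC} M. T. Jury and R. T. W. Martin. Non-commutative Clark measures for the free and abelian Toeplitz algebras. arXiv:1703.02034.

\bibitem{JM-CE} M. T. Jury and R. T. W. Martin. Column extreme multipliers of the free Hardy space. \emph{J. London Math. Soc.}, 101, 2020.

\bibitem{JM-LD} M. T. Jury and R. T. W. Martin. Lebesgue decomposition of non-commutative measures. arXiv:1910.09965.

\bibitem{JM-sub} M. T. Jury and R. T. W. Martin. Sub-Hardy Hilbert spaces in the non-commutative unit row-ball. arXiv:2204.05016.

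\bibitem{JMS} M. T. Jury, R. T. W. Martin and E. Shamovich. Non-commutative rational Clark measures. \emph{Canad. J. Math.}, published online 2022. arXiv:2201.08045.

\bibitem{Kennedy} M. Kennedy. The structure of an isometric tuple. \emph{Proc. London Math. Soc.}, 106:1157--1177, 2013.

\bibitem{MS} R. T. W. Martin and E. Shamovich. Rational Cuntz states peak on the free disk algebra. arXiv:2307.00508.

\bibitem{PPT} J. E. Pascoe, B. Passer and R. Tully-Doyle. Representation of free Herglotz functions. arXiv:1607.00407.

\bibitem{Pop-dil} G. Popescu. Isometric dilations for infinite sequences of noncommuting operators. \emph{Trans. Amer. Math. Soc.}, 316:523--536, 1989.

\bibitem{Pop-disc} G. Popescu. Non-commutative disc algebras and their representations. \emph{Proc. Amer. Math. Soc.}, 124:2137--2148, 1996.

\end{thebibliography}

\end{document}
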